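\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
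\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Mirror Hecke correspondences in general]{Mirror Hecke correspondences for arbitrary graphs, ranks and stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lau and Tan obtained Nakajima's Hecke correspondence as the support of a Floer cohomology sheaf of two framed Lagrangian branes. They assumed that the graph has no edge loops, that the stability condition is positive, and that the two ranks differ at a single vertex. We describe the support without these assumptions. It is a disjoint union of smooth irreducible holomorphic Lagrangians, and its singularities and irreducible components are those of an open part of an explicit unframed Maurer--Cartan scheme. We characterize when the support is itself Lagrangian, and we compute the supremum of its excess dimension from the root system of the graph.
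\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nakajima used Hecke correspondences to make Kac--Moody algebras and quantum loop algebras act on the homology and $K$-theory of quiver varieties \cite{Nak98,Nak01}. Quiver varieties also occur in mirror symmetry. Hu, Lau and Tan \cite{HLT24} attached to a graph $D$ a framed Lagrangian immersion $\bL^\fr$ in a plumbing of copies of $T^*\mathbb{S}^2$. They identified the Maurer--Cartan space of a brane $(\bL^\fr,\cE)$ of rank $(\bv,\bw)$ with the quiver variety $\cM_\zeta(\bv,\bw)$, where $\zeta$ is the stability condition. Two branes of ranks $(\bv^1,\bw)$ and $(\bv^2,\bw)$ then give a sheaf
$$\cH=\HF^2\big((\bL^\fr,\cE_2),(\bL^\fr,\cE_1)\big)\quad\text{on}\quad \cM_1\times\cM_2,\qquad \cM_l:=\cM_\zeta(\bv^l,\bw).$$
Lau and Tan computed this sheaf in the following case. We write $\zeta>0$ if all entries of $\zeta$ are positive.

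\begin{thm}[{\cite[Theorem 1.2 and Section 4.2]{LT26}}]\label{thm:LT}
Suppose that $D$ has no edge loops, that $\zeta>0$, and that $\bv^2-\bv^1$ is a positive multiple of a coordinate vector $\be^k$. Then $\cH$ is a line bundle on Nakajima's Hecke correspondence, which is a holomorphic Lagrangian in $\cM_1\times\cM_2$.
\end{thm}

None of the three hypotheses is needed to define $\cH$. This raises a question.

\begin{center}
\emph{When is the support of $\cH$ Lagrangian, and what does it look like when it is not?}
\end{center}

We allow any finite graph $D=(I,E)$, any $\zeta\in\R^I$ and any ranks. If $\zeta$ is not generic, $\cM_l$ denotes the stable locus. Put
$$\beta=\bv^2-\bv^1\in\Z^I,\qquad d=\tfrac12\dim(\cM_1\times\cM_2).$$
Let $\fP\subset\cM_1\times\cM_2$ be the scheme of pairs $(V^1,V^2)$ that admit a morphism $\xi:V^1\to V^2$ equal to the identity on the framing. Such a morphism is unique. It is injective if $\zeta>0$, but in general it has both a kernel and a cokernel. Nakajima's description of $\fP$ as a zero locus gives $\cH\cong\cO_\fP$ (Proposition \ref{prop:sheaf}), so the question is about the geometry of $\fP$.

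Let $p(\alpha)=1-\frac12(\alpha,\alpha)$, where $(\,,)$ is the Cartan form of $D$. A root $\alpha$, positive or negative, is called \emph{$\zeta$-positive} if $\zeta\cdot\alpha>0$. Define
\begin{equation}\label{eq:m}
m_\zeta(\beta)=\sup\Big\{\sum_i p(\alpha_i)\ \Big|\ \beta=\sum_i\alpha_i,\ \text{each $\alpha_i$ a $\zeta$-positive root}\Big\}.
\end{equation}
The empty sum is allowed. The supremum of the empty set and the dimension of the empty scheme are both $-\infty$. Our first result extends Theorem \ref{thm:LT} and determines the range in which its Lagrangian conclusion holds.

\begin{thm}[Theorems \ref{thm:strata}, \ref{thm:criterion} and \ref{thm:dim}]\label{thm:A}
Let $D$, $\zeta$, $\bw$, $\bv^1$ and $\bv^2$ be arbitrary, and fix an orientation $\Omega$ of $D$.
\begin{enumerate}
\item Partition $\fP$ according to the isomorphism classes of $\Ker\xi$ and $\Coker\xi$ as representations of the quiver $(I,\Omega)$. Every non-empty part is a smooth irreducible holomorphic Lagrangian in $\cM_1\times\cM_2$. In particular, the support of $\cH$ is coisotropic.
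\item The support of $\cH$ is Lagrangian if and only if, at each of its points, every cycle of positive length in the double quiver of $D$ has the same trace on $V^1$ and on $V^2$.
\item For fixed $\zeta$ and $\beta$,
$$\sup_{\bv^1,\bw}\,(\dim\fP-d)=m_\zeta(\beta).$$
Hence the support of $\cH$ is Lagrangian for all $\bv^1$ and $\bw$ if and only if no decomposition of $\beta$ into $\zeta$-positive roots contains an imaginary root.
\end{enumerate}
\end{thm}

For an ADE graph the support is therefore Lagrangian for all ranks and all stability conditions. For $\zeta>0$ and $\beta\ge0$, the condition in (3) says that there is no positive imaginary root $\alpha\le\beta$. For other $\zeta$ the condition can fail even if $D$ has no loops and $\beta=\be^k$ (Example \ref{ex:chamber}).

The second result describes $\fP$ as a scheme. For $I$-graded vector spaces $K$ and $N$ we define, by the quadratic equations \eqref{eq:Z}, an affine scheme $Z(K,N)$ of two-term complexes of unframed representations. It depends only on $D$, $K$ and $N$. For $K=0$ it is the scheme of modules over the preprojective algebra on $N$, that is, the Maurer--Cartan scheme of the unframed brane.

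\begin{thm}[Theorem \ref{thm:structure}, Corollary \ref{cor:comp}]\label{thm:B}
Suppose $\dim N-\dim K=\beta$, and let $\fP^{\le K}\subset\fP$ be the open subscheme where $\dim\Ker\xi\le\dim K$. There are an open subscheme $Z^\circ\subset Z(K,N)$ and smooth surjective morphisms with irreducible fibers
$$\fP^{\le K}\longleftarrow\cB\longrightarrow Z^\circ .$$
Thus $\fP^{\le K}$ and $Z^\circ$ have the same singularities up to smooth factors, and their irreducible components are in bijection.
\end{thm}

If $\zeta>0$, one takes $K=0$ and $\fP^{\le K}=\fP$. If moreover $\cM_1\ne\emptyset$ and $\bw-\mathbf{C}\bv^1\ge\beta\geq 0$, where $\mathbf C$ is the Cartan matrix, then $Z^\circ$ is all of $Z(0,N)$ and the supremum in Theorem \ref{thm:A}(3) is attained (Corollary \ref{cor:positive}). We do not determine $Z^\circ$ in general. For an individual triple $(\bv^1,\bv^2,\bw)$ outside this range, our exact criterion is therefore the geometric one in Theorem \ref{thm:A}(2), and the numerical condition in (3) is only sufficient.

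Several special cases are known for the positive stability condition or its opposite. Zhao \cite{Zha23} described $\fP$ as a zero locus, and showed that for $\beta=\be^k$ at a vertex with $g$ loops it is a smooth Lagrangian in $\cM_1\times\cM_2\times\C^{2g}$. Lagrangian subvarieties for quivers with loops were constructed by Bozec \cite{Boz16}. Schiffmann and Vasserot \cite[Section 3.8]{SV17} proved that the locus in $\fP$ where the arrows of $\Omega$ act by zero on $V^2/V^1$ is a Lagrangian local complete intersection, and that it is irreducible in the hyperbolic one-vertex case. This locus is one of the parts in Theorem \ref{thm:A}(1). Gonz\'alez, Gorsky and Simental \cite{GGS26} proved that the locus where all arrows act by zero on $V^2/V^1$ is smooth and connected, and proposed to study other stability conditions. Their result corresponds to the fiber over $0\in Z(0,N)$ in Theorem \ref{thm:B}. For the graph with one vertex and one loop and $\bw=1$, the irreducibility of $\fP$ is proved in \cite{GRS24}.

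Here is an outline of the proof. We factor $\xi$ as an injection followed by a surjection, and record the cokernel of the first map and the kernel of the second. They form a point of $Z(K,N)$. The obstruction to following a deformation of this point lies in the cokernel of the second differential of Nakajima's complex, which vanishes by stability. This gives smoothness. To prove that the fibers are irreducible, we map each of them to a projective variety, adapting the compactification of McGerty and Nevins \cite{MN18}. Each point of the image is then the only zero of a section of a vector bundle whose Chern classes do not depend on the point. We conclude by the connectedness argument of Mukai and of Kaledin, Lehn and Sorger \cite[Section 4]{KLS06}. The Lagrangians of Theorem \ref{thm:A} come from conormal bundles of orbits, as in Lusztig's work \cite{Lus91}.

Section \ref{sec:review} fixes notation and identifies $\cH$. Theorem \ref{thm:B} is proved in Section \ref{sec:structure}, and Theorem \ref{thm:A} in Section \ref{sec:lag}.

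\section{Review of quiver varieties and the Floer complex}\label{sec:review}

\subsection{Framed representations}
We work over $\C$. Let $D=(I,E)$ be a finite graph, possibly with loops and multiple edges. Its Cartan matrix is $\mathbf C=2\,\mathrm{Id}-\mathbf A$, where a loop contributes $2$ to the diagonal of the adjacency matrix $\mathbf A$. We write $(\alpha,\alpha')=\alpha\cdot\mathbf C\alpha'$. Roots are understood in Kac's sense, as in \cite[Section 2]{CB01}. A root is real if $p(\alpha)=0$ and imaginary if $p(\alpha)>0$. Inequalities between dimension vectors are componentwise.

Fix an orientation $\Omega$ of $D$. Following Crawley-Boevey \cite{CB01}, we encode the framing $\bw$ by adding a vertex $\infty$ and $\bw_k$ arrows from $\infty$ to each $k\in I$. Let $H$ be the set of arrows of the double of the resulting quiver. An arrow $a\in H$ has head $h(a)$, tail $t(a)$ and opposite $\bar a$. Put $\epsilon(a)=1$ if $a$ lies in $\Omega$ or starts at $\infty$, and $\epsilon(a)=-1$ otherwise.

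An $(I\sqcup\{\infty\})$-graded vector space $V$ is \emph{framed} if $V_\infty=\C$ and \emph{unframed} if $V_\infty=0$. In both cases $\dim V$ denotes $(\dim V_k)_{k\in I}$, and $G_V=\prod_{k\in I}\GL(V_k)$. Set
\begin{gather*}
L(V,V')=\bigoplus_{k\in I}\Hom(V_k,V'_k),\qquad L^+(V,V')=L(V,V')\oplus\Hom(V_\infty,V'_\infty),\\
E(V,V')=\bigoplus_{a\in H}\Hom(V_{t(a)},V'_{h(a)}).
\end{gather*}
For $\eta'\in E(V,V')$ and $\eta\in E(V',V'')$, define $\epsilon\eta\eta'\in L(V,V'')$ by $(\epsilon\eta\eta')_k=\sum_{h(a)=k}\epsilon(a)\eta_a\eta'_{\bar a}$. A \emph{representation} is a pair $(V,B)$ with $B\in E(V,V)$, and its moment map is $\mu(B)=\epsilon BB$. For framed $V$, the arrows out of $\infty$ and into $\infty$ are Nakajima's maps $i$ and $j$. Unframed representations with $\mu(B)=0$ are the modules over the preprojective algebra $\Pi$ of $D$. For unframed $V$, we let $E_\Omega(V)\subset E(V,V)$ be the sum over the arrows of $\Omega$. It has dimension $\alpha\cdot\alpha-\frac12(\alpha,\alpha)$, where $\alpha=\dim V$.

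\begin{defn}
Let $\zeta\in\R^I$. A framed representation is \emph{stable} if $\zeta\cdot\dim S<0$ for every non-zero unframed subrepresentation $S$, and $\zeta\cdot\dim S>0$ for every non-zero unframed quotient $S$.
\end{defn}

This is an open condition. It involves the signs of a weight on only finitely many dimension vectors. Hence, here and below, a real weight can be replaced by an integral one when we quote geometric invariant theory.

The quiver variety $\cM_\zeta(\bv,\bw)$ is the quotient by $G_V$ of the stable locus in $\mu^{-1}(0)$, where $V$ is framed of dimension $\bv$. If non-empty, it is smooth of dimension $2\bw\cdot\bv-(\bv,\bv)$ and carries a tautological family $\cV$. Its symplectic form is induced by
\begin{equation}\label{eq:omega}
\omega=\tfrac12\sum_{a\in H}\epsilon(a)\tr(dB_a\wedge dB_{\bar a}).
\end{equation}
We give $\cM_1\times\cM_2$ the form $\omega_{12}=\omega_2-\omega_1$. A subscheme is called Lagrangian (coisotropic) if its reduction is so at all of its smooth points.

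\subsection{The Floer sheaf}
For representations $(V,B)$ and $(V',B')$, define
\begin{equation}\label{eq:complex}
L^+(V,V')\xrightarrow{\ \sigma\ }E(V,V')\xrightarrow{\ \tau\ }L(V,V'),\qquad
\sigma(\varphi)=B'\varphi-\varphi B,\quad \tau(\eta)=\epsilon B'\eta+\epsilon\eta B.
\end{equation}
The kernel of $\sigma$ consists of the morphisms of representations. The following lemma is standard, see \cite{Nak98}. It does not use the equation $\mu=0$.

\begin{lem}\label{lem:vanish}
Let $V$ and $V'$ be stable, of any dimensions. A morphism $V\to V'$ that vanishes at $\infty$ is zero. Moreover, $\sigma$ is injective on $L(V,V')$ and $\tau$ is surjective.
\end{lem}

\begin{proof}
The image $S$ of such a morphism is an unframed quotient of $V$ and an unframed subrepresentation of $V'$. If $S\ne0$, then $\zeta\cdot\dim S$ is both positive and negative. This proves the first statement and the injectivity of $\sigma$. Suppose that $\psi\in L(V',V)$ satisfies $\tr(\psi\tau(\eta))=0$ for all $\eta$, and put $\psi_\infty=0$. The coefficient of $\eta_a$ gives $B_{\bar a}\psi_{h(a)}=\psi_{t(a)}B'_{\bar a}$. So $\psi$ is a morphism $V'\to V$, and it is zero.
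\end{proof}

We use the following input from Floer theory, with the conventions of \cite[Section 4]{LT26}. After a change of coordinates, the Maurer--Cartan equation of $(\bL^\fr,\cE)$ is $\mu=0$ \cite[Theorem 5.2]{HLT24}. The first differential of $\CF^*((\bL^\fr,\cE_1),(\bL^\fr,\cE_2))$ is, up to the signs of the generators, the map
$$\sigma:L^+(\cV^1,\cV^2)\to E(\cV^1,\cV^2).$$
It is computed from the unit property, so its form does not depend on the graph, the ranks or $\zeta$. The Floer complex in the opposite direction is the dual complex, and
\begin{equation}\label{eq:H}
\cH=\Coker(\sigma^\vee)
\end{equation}
as in \cite[Section 4.2]{LT26}. Nothing else from symplectic topology is used below.

The next statement is Nakajima's construction \cite[Section 5]{Nak01}, see also \cite[Theorem 4.4]{Zha23}.

\begin{prop}\label{prop:sheaf}
There is a closed subscheme $\fP\subset\cM_1\times\cM_2$ with the following property. A morphism $S\to\cM_1\times\cM_2$ factors through $\fP$ if and only if there is a morphism of families $\xi:\cV^1_S\to\cV^2_S$ with $\xi_\infty=1$. The morphism $\xi$ is unique, and $\cH\cong\cO_\fP$.
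\end{prop}

\begin{proof}
We have $L^+(\cV^1,\cV^2)=L(\cV^1,\cV^2)\oplus\cO$. By Lemma \ref{lem:vanish}, $\sigma$ embeds the first summand as a subbundle of $E(\cV^1,\cV^2)$. Let $\cN$ be the quotient bundle, and let $\fP$ be the zero scheme of the section $s$ of $\cN$ given by $\sigma(0,1)$. The section vanishes on $S$ exactly when $\sigma(\varphi,1)=0$ for some $\varphi$, which is then unique. Finally, $\Coker(\sigma^\vee)=\Coker(s^\vee:\cN^\vee\to\cO)=\cO_\fP$.
\end{proof}

If $\zeta>0$, then $\Ker\xi$ is an unframed subrepresentation of $V^1$ and so vanishes. In that case $\fP$ is the scheme of nested pairs $V^1\subset V^2$. For later use, put
\begin{equation}\label{eq:r}
r=\dim E(V^2,V^1)-2\dim L(V^2,V^1)=\bw\cdot(\bv^1+\bv^2)-(\bv^1,\bv^2)=d+\tfrac12(\beta,\beta).
\end{equation}

\section{Hecke correspondences and unframed Maurer--Cartan schemes}\label{sec:structure}

\subsection{Smoothness}
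Fix unframed spaces $K$ and $N$, of dimensions $\kappa$ and $\nu$, with $\nu-\kappa=\beta$.

\begin{defn}
$Z=Z(K,N)$ is the affine scheme of tuples
$$z=(B^K,B^N,\delta,u)\in E(K,K)\oplus E(N,N)\oplus L(K,N)\oplus L(N,K)$$
that satisfy
\begin{equation}\label{eq:Z}
\delta B^K=B^N\delta,\qquad \mu(B^K)=u\delta,\qquad \mu(B^N)=\delta u .
\end{equation}
\end{defn}

Thus $\delta:K\to N$ is a two-term complex of representations on which the preprojective relation holds up to the homotopy $u$. To compare $Z$ with $\fP$ we use diagrams in the shape of Noohi's butterflies \cite{Noo05}. Fix a framed space $T$ of dimension $\bt=\bv^1+\nu=\bv^2+\kappa$.

\begin{defn}
$\cB$ is the scheme of tuples $y=(z,\iota,\pi,B)$, where $z\in Z$, $\iota\in L(K,T)$ is injective, $\pi\in L(T,N)$ is surjective and $B\in E(T,T)$, such that
\begin{equation}\label{eq:B}
\pi\iota=\delta,\qquad B\iota=\iota B^K,\qquad \pi B=B^N\pi,\qquad \mu(B)=\iota u\pi,
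\end{equation}
and such that the framed representations $V^1_y=\Ker\pi$ and $V^2_y=\Coker\iota$ are stable.
\end{defn}

By the last equation in \eqref{eq:B}, both $V^1_y$ and $V^2_y$ satisfy $\mu=0$. The composite $\xi:V^1_y\to T\to V^2_y$ is a morphism with $\xi_\infty=1$, and
\begin{equation}\label{eq:kercoker}
\Ker\xi\cong\Ker\delta,\qquad\Coker\xi\cong\Coker\delta .
\end{equation}
We obtain $G_T$-invariant morphisms $q:\cB\to\fP$ and $\rho:\cB\to Z$. Put
$$n=\dim E_\Omega(K)+\dim E_\Omega(N)+\kappa\cdot\nu .$$

\begin{thm}\label{thm:structure}
\leavevmode
\begin{enumerate}
\item The morphism $\rho$ is smooth of relative dimension $r+\dim G_T$.
\item The morphism $q$ is smooth of relative dimension $r+\dim G_T+n-d$. Its image is the open subscheme $\fP^{\le K}$ where $\dim\Ker\xi\le\kappa$, and its non-empty fibers are irreducible.
\item The non-empty fibers of $\rho$ are irreducible.
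\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1) and (2)]
(1) We build $\cB$ over $Z$ in three steps.

First choose $\iota$ injective and $\pi$ surjective with $\pi\iota=\delta$. The map $(\iota,\pi)\mapsto\pi\iota$ is a submersion, since $\pi$ is surjective. So these choices form a scheme $Z'$ that is smooth over $Z$, of relative dimension
$$\bt\cdot\kappa+\bt\cdot\nu-\kappa\cdot\nu=\bt\cdot\bt-\bv^1\cdot\bv^2 .$$

Next, on $Z'$ we have the bundles $V^1=\Ker\pi$ and $V^2=\Coker\iota$, and an exact sequence of vector bundles
\begin{equation}\label{eq:four}
0\to E(V^2,V^1)\to E(T,T)\to E(K,T)\oplus E(T,N)\to E(K,N)\to0 .
\end{equation}
The middle map is $B\mapsto(B\iota,\pi B)$, and the following one is $(\eta,\eta')\mapsto\pi\eta-\eta'\iota$. The pair $(\iota B^K,B^N\pi)$ is sent to $\delta B^K-B^N\delta=0$. Hence the solutions $B$ of the second and third equations in \eqref{eq:B} form a torsor $Z''\to Z'$ under $E(V^2,V^1)$.

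Finally, on $Z''$ the equations \eqref{eq:Z} give
$$(\mu(B)-\iota u\pi)\iota=\iota(\mu(B^K)-u\delta)=0,\qquad \pi(\mu(B)-\iota u\pi)=(\mu(B^N)-\delta u)\pi=0 .$$
So $\mu(B)-\iota u\pi$ is a section of the bundle $L(V^2,V^1)$. The scheme $\cB$ is its zero scheme in the open set where $V^1$ and $V^2$ are stable. The derivative of this section along the fibers of $Z''\to Z'$ is the map $\tau:E(V^2,V^1)\to L(V^2,V^1)$ of \eqref{eq:complex}, which is surjective by Lemma \ref{lem:vanish}. By the Jacobian criterion, $\cB$ is smooth over $Z'$, of relative dimension $\dim E(V^2,V^1)-\bv^1\cdot\bv^2$. Adding the relative dimensions gives $\bt\cdot\bt+r$.

(2) Let $(V^1,B^1)$, $(V^2,B^2)$ and $\xi$ be a family of points of $\fP$. A lift to $\cB$ is the same as a sequence of the following choices:
\begin{itemize}
\item a fiberwise injection $e:V^1\to T$ with $e_\infty=1$;
\item a surjection $f:T\to V^2$ with $fe=\xi$;
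\item isomorphisms $K\cong\Ker f$ and $\Coker e\cong N$;
\item an element $B\in E(T,T)$ with $Be=eB^1$ and $fB=B^2f$.
\end{itemize}
Indeed, these data define $\iota$, $\pi$ and $\delta=\pi\iota$, and $B$ induces $B^K$ and $B^N$. Since $\mu(B)e=0$ and $f\mu(B)=0$, we have $\mu(B)=\iota u\pi$ for a unique $u$. The equations \eqref{eq:Z} then follow from \eqref{eq:B}, because $\iota$ is injective and $\pi$ is surjective.

The first choice ranges over an open subset of a vector bundle of rank $\bt\cdot\bv^1$. The second ranges over an open subset of a torsor under $L(\Coker e,V^2)$. The third is a torsor under $G_K\times G_N$. The fourth is a torsor under $E(N,K)$, by the analogue of \eqref{eq:four} for $e$ and $f$. Hence $q$ is smooth, and its non-empty fibers are irreducible. A surjection $f$ exists exactly when $\dim\Coker\xi\le\nu$, that is, when $\dim\Ker\xi\le\kappa$. The relative dimension is
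$$\bt\cdot\bv^1+\nu\cdot\bv^2+\kappa\cdot\kappa+\nu\cdot\nu+2\kappa\cdot\nu-(\kappa,\nu)
=\bt\cdot\bt+n+\tfrac12(\beta,\beta),$$
where we used $\bt\cdot\bv^1+\nu\cdot\bv^2=\bt\cdot\bt-\kappa\cdot\nu$. By \eqref{eq:r}, this equals $r+\dim G_T+n-d$.
\end{proof}

\subsection{Irreducibility of the fibers}
We now prove part (3) of Theorem \ref{thm:structure}. Fix $z\in Z$ such that $\cB_z=\rho^{-1}(z)$ is non-empty. By part (1), $\cB_z$ is smooth of pure dimension $r+\dim G_T$. The group $G_T$ acts freely on it. Indeed, if $g$ fixes $y$, then $g-1$ induces a morphism $V^2_y\to V^1_y$ that vanishes at $\infty$, so $g=1$ by Lemma \ref{lem:vanish}.

The first two lemmas are a variant of the construction in \cite{MN18}. A \emph{triple} $Y$ consists of $(I\sqcup\{\infty\})$-graded spaces $Y^0,Y^1,Y^2$ and maps
$$B^Y\in E(Y^l,Y^{l+1}),\qquad \lambda\in L^+(Y^l,Y^{l+1})\qquad(l=0,1),$$
such that $\lambda B^Y=B^Y\lambda$ in $E(Y^0,Y^2)$ and $\epsilon B^YB^Y=0$ in $L(Y^0,Y^2)$. Triples are the representations of an acyclic quiver with relations. A representation $V$ with $\mu=0$ gives the triple $V^\natural=(V,V,V)$ with $\lambda=1$.

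Let $\bn$ be the full dimension vector of $V^\natural$, for $V$ framed of dimension $\bv^2$. Write $|S^l|$ for the total dimension of $S^l$, including the vertex $\infty$. Define a weight on triples by
$$\theta_0(S)=M\big(|S^0|-|S^2|\big)+\big(\zeta\cdot\dim S^1-(\zeta\cdot\bv^2)\dim S^1_\infty\big).$$
Here the constant $M$ is chosen larger than the absolute value of the second bracket for all $S$ of dimension at most $\bn$. We have $\theta_0(\bn)=0$, and $\bn$ has an entry equal to $1$. So there is a rational weight $\theta$ near $\theta_0$ with $\theta(\bn)=0$ that is non-zero on all dimension vectors strictly between $0$ and $\bn$, and that has the sign of $\theta_0$ on those where $\theta_0\neq0$.

A triple of dimension $\bn$ is $\theta$-stable if $\theta(S)<0$ for all non-zero proper subtriples $S$. For our $\theta$, semistability and stability agree. By King's theorem \cite[Sections 4 and 5]{Kin94}, the $\theta$-stable triples have a projective moduli space $\overline\cM$ with a universal family $\cY$.

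\begin{lem}\label{lem:triple}
Let $V$ be a stable framed representation with $\mu=0$.
\begin{enumerate}
\item If $\dim V=\bv^2$, then $V^\natural$ is $\theta$-stable.
\item For $Y\in\overline\cM$, any morphism $Y\to V^\natural$ or $V^\natural\to Y$ that vanishes at $\infty$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
A subtriple $S\subset V^\natural$ has $S^0\subset S^1\subset S^2$. Either $|S^0|<|S^2|$, or $S=(S^1)^\natural$ for a subrepresentation $S^1\subset V$. By the choice of $M$ and the stability of $V$, we get $\theta_0(S)<0$ in each of two cases: when $\dim V=\bv^2$ and $S$ is non-zero and proper, and when $S$ is non-zero, vanishes at $\infty$ and has dimension at most $\bn$. The first case proves (1).

The image $S$ of a non-zero morphism $Y\to V^\natural$ vanishing at $\infty$ falls under the second case, so $\theta(S)<0$. But $S$ is also a non-zero proper quotient of $Y$, so $\theta(S)>0$. This is a contradiction.

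Dually, a quotient $S$ of $V^\natural$ either has $|S^0|>|S^2|$ or comes from a quotient of $V$. If it is non-zero, vanishes at $\infty$ and has dimension at most $\bn$, then $\theta(S)>0$. So it cannot be a subtriple of $Y$.
\end{proof}

For a triple $Y$ and any representation $(V,B)$, define
\begin{equation}\label{eq:complexY}
\begin{gathered}
L^+(Y^2,V)\xrightarrow{\ \sigma\ }E(Y^1,V)\xrightarrow{\ \tau\ }L(Y^0,V),\\
\sigma(\varphi)=B\varphi\lambda-\varphi B^Y,\qquad\tau(\eta)=\epsilon B\eta\lambda+\epsilon\eta B^Y .
\end{gathered}
\end{equation}
These maps commute with morphisms of representations $V\to V'$. The relations of $Y$ give
\begin{equation}\label{eq:curv}
\tau\sigma(\varphi)=\mu(B)\varphi\lambda^2 .
\end{equation}

\begin{lem}\label{lem:bundle}
Let $Y\in\overline\cM$, and let $V$ be stable with $\mu=0$. In \eqref{eq:complexY}, $\sigma$ is injective on $L(Y^2,V)$ and $\tau$ is surjective.
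\end{lem}

\begin{proof}
If $\sigma(\varphi)=0$, then $(\varphi\lambda^2,\varphi\lambda,\varphi)$ is a morphism $Y\to V^\natural$. If $\psi\in L(V,Y^0)$ annihilates the image of $\tau$ under the trace pairing, then $B^Y\psi=\lambda\psi B$, as in Lemma \ref{lem:vanish}. Hence $(\psi,\lambda\psi,\lambda^2\psi)$ is a morphism $V^\natural\to Y$. Apply Lemma \ref{lem:triple}(2).
\end{proof}

For $y\in\cB_z$, take $V=V^1_y$ in \eqref{eq:complexY}. By Lemma \ref{lem:bundle},
$$\cN_y=\Ker\tau\,\big/\,\sigma\big(L(\cY^2,V^1_y)\big)$$
is a vector bundle of rank $r$ on $\overline\cM$. Its class in $K$-theory is
\begin{equation}\label{eq:class}
[E(\cY^1,V^1_y)]-[L(\cY^2,V^1_y)]-[L(\cY^0,V^1_y)],
\end{equation}
which does not depend on $y$.

Next we construct a projective variety that receives $\cB_z$. For $Y\in\overline\cM$, consider the linear map
\begin{equation}\label{eq:homotopy}
L(Y^2,K)\to L(Y^2,N)\oplus E(Y^1,K)\oplus(Y^2_\infty)^\vee,\qquad \chi\mapsto(\delta\chi,\sigma(\chi),0).
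\end{equation}
It is injective. Indeed, pick $y=(z,\iota,\pi,B)\in\cB_z$. If $\chi$ lies in the kernel, then $\iota\chi$ takes values in $V^1_y$ and is killed by $\sigma$, so $\chi=0$ by Lemma \ref{lem:bundle}. The cokernels of \eqref{eq:homotopy} therefore form a vector bundle $\cG$ on $\overline\cM$. Let $\mathbb P(\cG)$ be its bundle of lines. Let $F\subset\mathbb P(\cG)$ be the reduced closed subscheme of points $(Y,[\varphi_N,\eta_K,c])$ such that
\begin{equation}\label{eq:F}
\sigma(\varphi_N)=\delta\eta_K,\qquad\tau(\eta_K)=u\varphi_N\lambda^2 .
\end{equation}
These linear equations hold on the image of \eqref{eq:homotopy}, by \eqref{eq:Z} and \eqref{eq:curv}. So $F$ is well defined, and it is projective.

\begin{lem}\label{lem:section}
There is a morphism $\Phi:\cB_z\to F$ whose non-empty fibers are the $G_T$-orbits. For every $y\in\cB_z$, the bundle $\cN_y\otimes\cO(1)$ on $F$ has a section $s_y$ whose only zero is $\Phi(y)$.
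\end{lem}

\begin{proof}
Let $y=(z,\iota,\pi,B)$. Put $Y=(V^2_y)^\natural$, which lies in $\overline\cM$ by Lemma \ref{lem:triple}(1). Choose a graded linear section $\varphi$ of $T\to V^2_y$. Then $\sigma(\varphi)$ takes values in $\iota(K)$. Define
\begin{equation}\label{eq:Phi}
\varphi_N=\pi\varphi,\qquad c=\varphi_\infty,\qquad \iota\eta_K=\sigma(\varphi).
\end{equation}
The equations \eqref{eq:F} follow from \eqref{eq:B} and \eqref{eq:curv}, and $c=1$. Another section has the form $\varphi+\iota\chi$, and it changes $(\varphi_N,\eta_K,c)$ by the image of $\chi$ under \eqref{eq:homotopy}. The construction works in families, so it defines a $G_T$-invariant morphism $\Phi$.

Under the isomorphism $(\varphi,\iota):V^2_y\oplus K\to T$, we have
$$\pi=(\varphi_N,\delta),\qquad B=\begin{pmatrix}B^{2}&0\\ \eta_K&B^K\end{pmatrix},$$
where $B^2$ denotes the arrows of $V^2_y$. Suppose $\Phi(y)=\Phi(y')$. Then there is an isomorphism $V^2_y\cong V^2_{y'}$ that matches the two lines in $\cG$. Rescale it to be $1$ at $\infty$. After changing one of the sections, it matches the two tuples $(\varphi_N,\eta_K,1)$. The displayed formulas now show that $y$ and $y'$ are in the same $G_T$-orbit.

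To define $s_y$, let $(Y,[\varphi_N,\eta_K,c])$ be any point of $F$. Choose $\varphi\in L^+(Y^2,T)$ with $\pi\varphi=\varphi_N$ and $\varphi_\infty=c$, and put
$$s=\sigma(\varphi)-\iota\eta_K\in E(Y^1,T).$$
By \eqref{eq:B}, \eqref{eq:curv} and \eqref{eq:F},
$$\pi s=\sigma(\varphi_N)-\delta\eta_K=0,\qquad \tau(s)=\iota\big(u\varphi_N\lambda^2-\tau(\eta_K)\big)=0 .$$
So $s$ lies in $E(Y^1,V^1_y)$ and has a class in the fiber of $\cN_y$. The choice of $\varphi$ is unique up to $L(Y^2,V^1_y)$, so this class does not depend on it. If we change $(\varphi_N,\eta_K,c)$ by the image of $\chi$ and change $\varphi$ by $\iota\chi$, then $s$ is unchanged. The class is linear in $(\varphi_N,\eta_K,c)$, and $\varphi$ can be chosen using a fixed splitting of $\pi$. We thus obtain a regular section $s_y$ of $\cN_y\otimes\cO(1)$.

The section vanishes at a point exactly when \eqref{eq:Phi} holds for some $\varphi\in L^+(Y^2,T)$. In particular, it vanishes at $\Phi(y)$. Conversely, suppose that \eqref{eq:Phi} holds. The composite $\bar\varphi:Y^2\to T\to V^2_y$ satisfies $\sigma(\bar\varphi)=0$, so it defines a morphism $Y\to(V^2_y)^\natural$. If $\bar\varphi=0$, then $\varphi=\iota\chi$ for some $\chi$, and $(\varphi_N,\eta_K,c)$ is zero in $\cG$. This is excluded. Hence we have a non-zero morphism between $\theta$-stable triples of dimension $\bn$, which must be an isomorphism. It identifies $\varphi$ with a section of $T\to V^2_y$. So the point is $\Phi(y)$.
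\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(3)]
Since $\cB_z$ is smooth, its irreducible components are disjoint. They are $G_T$-invariant because $G_T$ is connected. Let $C$ be one of them, and let $F_C\subset F$ be the closure of $\Phi(C)$. It is an irreducible projective variety of dimension $r$. By \eqref{eq:class}, the integer
$$\int_{F_C}c_r\big(\cN_y\otimes\cO(1)\big)$$
does not depend on $y\in\cB_z$.

If $\Phi(y)\notin F_C$, then $s_y$ has no zero on $F_C$ and the integer is $0$. If $\Phi(y)\in F_C$, then $s_y$ has exactly one zero on $F_C$. The integer is then positive, because a zero locus of the expected dimension supports a positive cycle representing the top Chern class \cite[Proposition 14.1]{Ful98}. The second case occurs for $y\in C$, so it occurs for all $y$. Thus $\Phi(\cB_z)\subset F_C$.

Suppose there were a second component $C'$. Then $\Phi(C)$ and $\Phi(C')$ would be disjoint constructible subsets of dimension $r$ in the irreducible $r$-dimensional variety $F_C$. This is impossible.
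\end{proof}

\subsection{Components and singularities}
Let $Z^\circ=\rho(\cB)$. It is open in $Z$ because $\rho$ is smooth.

\begin{cor}\label{cor:comp}
Let $y\in\cB$, $x=q(y)$ and $z=\rho(y)$. Then $\fP$ is smooth, reduced, normal or Cohen--Macaulay at $x$ if and only if $Z$ has the same property at $z$, and
\begin{equation}\label{eq:localdim}
\dim_x\fP=d+\dim_zZ-n .
\end{equation}
The assignment $C\mapsto q(\rho^{-1}(C))$ is a bijection from the irreducible components of $Z^\circ$ to those of $\fP^{\le K}$.
\end{cor}

\begin{proof}
The four properties ascend and descend along smooth morphisms. Formula \eqref{eq:localdim} follows from the relative dimensions in Theorem \ref{thm:structure}. Under an open surjection with irreducible fibers, the preimage of an irreducible set is irreducible. So both $q$ and $\rho$ induce bijections on irreducible components.
\end{proof}

\begin{prop}\label{prop:onto}
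Let $\zeta>0$, $\beta\ge0$ and $K=0$. Suppose that $\cM_1\ne\emptyset$ and that $(\bw-\mathbf C\bv^1)_k\ge\beta_k$ whenever $\beta_k>0$. Then $Z^\circ=Z=\mu^{-1}(0)\subset E(N,N)$.
\end{prop}

\begin{proof}
The open set $Z^\circ$ is invariant under rescaling all arrows, so it suffices to show $0\in Z^\circ$. Take $(V^1,B^1)\in\cM_1$. For each $k\in I$ there is a complex
$$V^1_k\xrightarrow{\ (B^1_a)\ }\bigoplus_{t(a)=k}V^1_{h(a)}\xrightarrow{\ (\epsilon(\bar a)B^1_{\bar a})\ }V^1_k .$$
Its middle cohomology has dimension at least $(\bw-\mathbf C\bv^1)_k$. So we can map $N_k$ to the cocycles in such a way that it injects into this cohomology. These maps form an element $\eta\in E(N,V^1)$. On $T=V^1\oplus N$, the representation $B=\left(\begin{smallmatrix}B^1&\eta\\0&0\end{smallmatrix}\right)$ satisfies $\mu(B)=0$.

It remains to check that $T$ is stable. Let $S\subset T$ be an unframed subrepresentation. Then $S\cap V^1=0$, and hence $B(S)\subset S\cap V^1=0$. For $(v,v')\in S_k\subset V^1_k\oplus N_k$, this says that $\eta(v')$ is a coboundary, so $v'=0$. Therefore $S=0$.
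\end{proof}

\section{Holomorphic Lagrangians in the support}\label{sec:lag}

\subsection{Decomposition into Lagrangians}
We compute $\omega_{12}$ at generic points of subvarieties. Let $\kk\supset\C$ be an algebraically closed field. For a framed or unframed representation $V$ over $\kk$ with $\mu=0$ and with chosen bases, formula \eqref{eq:omega} defines a K\"ahler two-form $\omega(V)$ of $\kk$ over $\C$.

\begin{lem}\label{lem:form}
The form $\omega(V)$ does not depend on the bases of the spaces $V_k$, $k\in I$, and it is additive in short exact sequences. Let $Y\subset\fP$ be an irreducible subvariety, and let $\kk$ be an algebraic closure of its function field. At the generic point of $Y$,
$$\omega_{12}|_Y=\omega(\Coker\xi)-\omega(\Ker\xi).$$
\end{lem}

\begin{proof}
We have $\omega(V)=d\vartheta$, where $\vartheta=\frac12\sum_a\epsilon(a)\tr(B_a\,dB_{\bar a})$. Replacing $B$ by $gBg^{-1}$ changes $\vartheta$ by $-\tr(\mu(B)g^{-1}dg)=0$. In bases adapted to a subrepresentation, the matrices are block triangular, and only the diagonal blocks contribute to the traces. This gives additivity. Now subtract the two identities $\omega(V^1)=\omega(\Ker\xi)+\omega(\Img\xi)$ and $\omega(V^2)=\omega(\Img\xi)+\omega(\Coker\xi)$.
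\end{proof}

For representations $X$ and $X'$ of the quiver $(I,\Omega)$, let $\fP^{X,X'}\subset\fP$ be the set of points at which the restrictions of $\Ker\xi$ and $\Coker\xi$ to $\Omega$ are isomorphic to $X$ and $X'$. As the isomorphism classes vary, these sets partition $\fP$.

\begin{thm}\label{thm:strata}
Every non-empty $\fP^{X,X'}$ is a smooth, irreducible, locally closed Lagrangian subvariety of $\cM_1\times\cM_2$. The scheme $\fP$ is coisotropic.
\end{thm}

\begin{proof}
Let $K$ and $N$ be the spaces underlying $X$ and $X'$. Put
$$\Lambda_X=\{B^K\in E(K,K)\mid \mu(B^K)=0,\ B^K|_\Omega\cong X\}.$$
Under $E(K,K)=T^*E_\Omega(K)$, this is the conormal bundle of the orbit of $X$. So it is smooth, irreducible and locally closed, of dimension $\dim E_\Omega(K)$. Define $\Lambda_{X'}$ in the same way. When $\delta=0$, the equations \eqref{eq:Z} put no condition on $u$. Hence
$$\Lambda=\Lambda_X\times\Lambda_{X'}\times\{0\}\times L(N,K)$$
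is a smooth irreducible locally closed subvariety of $Z$, of dimension $n$.

By \eqref{eq:kercoker}, $q^{-1}(\fP^{X,X'})=\rho^{-1}(\Lambda)$ as sets. By Theorem \ref{thm:structure}, $\rho^{-1}(\Lambda)$ is smooth and irreducible, of dimension $n+r+\dim G_T$. The morphism $q:\cB\to\fP^{\le K}$ is an open surjection, so $\fP^{X,X'}$ is locally closed and irreducible. Give it the reduced structure. Its preimage under the smooth morphism $q$ is reduced, so it equals $\rho^{-1}(\Lambda)$ as a scheme. It follows that $\fP^{X,X'}$ is smooth of dimension $d$.

Over an algebraic closure of the function field of $\fP^{X,X'}$, choose bases of $\Ker\xi$ and $\Coker\xi$ in which the arrows of $\Omega$ are the constant matrices of $X$ and $X'$. Every term of \eqref{eq:omega} contains the differential of one of these matrices. So $\omega(\Ker\xi)=\omega(\Coker\xi)=0$, and $\fP^{X,X'}$ is Lagrangian by Lemma \ref{lem:form}.

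A Lagrangian contained in $\fP_\red$ now passes through every point of $\fP_\red$. Hence its tangent spaces are coisotropic.
\end{proof}

The rank of $\omega_{12}$ on an irreducible subvariety means the rank at its generic point.

\begin{cor}\label{cor:rank}
If $\fP\ne\emptyset$, then $2(\dim\fP-d)$ is the largest rank of $\omega_{12}$ on an irreducible subvariety of $\fP$.
\end{cor}

\begin{proof}
An irreducible component $Y$ is coisotropic, so the rank on $Y$ is $2(\dim Y-d)$. Suppose that a power of $\omega_{12}$ vanishes on the smooth locus of $Y$, and let $Y'\subset Y$ be an irreducible subvariety. Pull the power back to a resolution of $Y$ and restrict it to a subvariety that dominates $Y'$. By generic smoothness, it vanishes generically on $Y'$. So the rank on $Y'$ is at most the rank on $Y$.
\end{proof}

\subsection{When the support is Lagrangian}

\begin{thm}\label{thm:criterion}
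The following are equivalent.
\begin{enumerate}
\item $\fP$ is Lagrangian.
\item Up to isomorphism, only finitely many pairs $(X,X')$ have $\fP^{X,X'}\neq\emptyset$.
\item For every cycle $\gamma$ of positive length in the double quiver of $D$, the function $f_\gamma=\tr(\gamma|V^2)-\tr(\gamma|V^1)$ vanishes on $\fP_\red$.
\end{enumerate}
In this case the irreducible components of $\fP$ are the closures of the non-empty $\fP^{X,X'}$.
\end{thm}

\begin{proof}
Theorem \ref{thm:strata} shows that (2) implies (1). If (1) holds, each non-empty $\fP^{X,X'}$ is open and dense in a component. These sets are disjoint, so they lie in different components. This gives (2) and the last statement.

Assume (3), and work over an algebraic closure of the function field of a component $Y$. Let $S_k$ be the module of dimension $\be^k$ on which all arrows vanish. Traces are additive, so the virtual module
$$[\Coker\xi]-[\Ker\xi]-\sum_k\beta_k[S_k]$$
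has trace zero on every path. In characteristic zero, the characters of simple modules are linearly independent. So this class is zero in the Grothendieck group. Since $\omega(S_k)=0$, Lemma \ref{lem:form} shows that $Y$ is isotropic. It is also coisotropic, which proves (1).

Assume (1). The Hamiltonian vector field of $\tr(\gamma)$ on $E(V,V)$ has the form $B\mapsto v_\gamma(B)$. Here the components of $v_\gamma$ are the cyclic derivatives of $\gamma$, up to sign, and these are combinations of paths that do not depend on $V$. Its local flow commutes with $G_V$ and preserves $\mu$. If $\xi B^1=B^2\xi$, then $\xi v_\gamma(B^1)=v_\gamma(B^2)\xi$. So for fixed $\xi$, the simultaneous flow on $B^1$ and $B^2$ preserves the linear equation $\xi B^1=B^2\xi$. This flow descends to the Hamiltonian flow of $f_\gamma$ for $\omega_{12}$. Thus the Hamiltonian vector field $v$ of $f_\gamma$ is tangent to the smooth locus of $\fP_\red$. So is the generator $v'$ of the action that rescales all arrows. If $\gamma$ has length $\ell$, then on this locus
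$$\ell f_\gamma=df_\gamma(v')=\pm\,\omega_{12}(v,v')=0 .$$
This proves (3).
\end{proof}

To pass from this criterion to roots, we need the existence theorem for stable $\Pi$-modules. For a weight $\theta\in\R^I$, a $\Pi$-module $S\neq0$ is $\theta$-stable if $\theta\cdot\dim S=0$ and $\theta\cdot\dim S'<0$ for all non-zero proper submodules $S'$.

\begin{thm}[Bellamy--Schedler \cite{BS21}; for $\theta=0$, {\cite[Theorem 1.2]{CB01}}]\label{thm:BS}
Let $R^+_\theta$ be the set of positive roots $\alpha$ with $\theta\cdot\alpha=0$. A $\theta$-stable $\Pi$-module of dimension $\alpha$ exists if and only if $\alpha\in R^+_\theta$ and $p(\alpha)>\sum_ip(\alpha_i)$ for every decomposition of $\alpha$ into two or more elements $\alpha_i$ of $R^+_\theta$.
\end{thm}

When such modules exist, they form a smooth open subset of $\mu^{-1}(0)$. It is a principal bundle over their moduli space, which is smooth of dimension $2p(\alpha)$, and \eqref{eq:omega} descends to a symplectic form on this moduli space.

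Define the slope of a non-zero dimension vector $\alpha\ge0$ to be $\mathrm{sl}(\alpha)=\zeta\cdot\alpha/\sum_k\alpha_k$. A module of dimension $\alpha$ is slope stable exactly when it is $\theta$-stable for $\theta=\zeta-\mathrm{sl}(\alpha)(1,\dots,1)$.

\begin{thm}\label{thm:dim}
Fix $\zeta\in\R^I$ and $\beta\in\Z^I$. As $\bv^1$ and $\bw$ vary, with $\bv^2=\bv^1+\beta$, we have
$$\sup\,(\dim\fP-d)=m_\zeta(\beta).$$
In particular, $\fP$ is Lagrangian for all $\bv^1$ and $\bw$ if and only if no decomposition of $\beta$ into $\zeta$-positive roots contains an imaginary root.
\end{thm}

\begin{proof}
We first prove the upper bound. Let $Y\subset\fP$ be an irreducible subvariety, and work over an algebraic closure of its function field. Refine the Harder--Narasimhan filtrations of $\Ker\xi$ and $\Coker\xi$ so that all factors are slope stable. Every non-zero submodule of $\Ker\xi$ is an unframed subrepresentation of $V^1$, so it has negative slope. Hence all factors of $\Ker\xi$ have negative slope. In the same way, the stability of $V^2$ shows that all factors of $\Coker\xi$ have positive slope.

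Let $S_i$ run through all these factors and put $\alpha_i=\dim S_i$. By Theorem \ref{thm:BS}, each $\alpha_i$ is a root. Put $\varepsilon_i=1$ for the factors of the cokernel and $\varepsilon_i=-1$ for those of the kernel. Then $\beta=\sum_i\varepsilon_i\alpha_i$ is a decomposition into $\zeta$-positive roots. By Lemma \ref{lem:form},
$$\omega_{12}|_Y=\sum_i\varepsilon_i\,\omega(S_i).$$
The form $\omega(S_i)$ is pulled back from a moduli space of dimension $2p(\alpha_i)$. So the rank of $\omega_{12}$ on $Y$ is at most $2\sum_ip(\alpha_i)\le2m_\zeta(\beta)$. Corollary \ref{cor:rank} gives $\dim\fP-d\le m_\zeta(\beta)$.

For the lower bound, take a decomposition $\beta=\sum_i\varepsilon_i\alpha_i$ into $\zeta$-positive roots, where the $\alpha_i$ are positive roots and $\varepsilon_i=\pm1$. Suppose there is no slope stable module of dimension $\alpha_i$. By Theorem \ref{thm:BS}, we can then split $\alpha_i$ into smaller positive roots of the same slope without decreasing the sum of the values of $p$. After finitely many such steps, we may assume that slope stable modules of dimension $\alpha_i$ exist for all $i$. Let $R_i$ be an irreducible component of the locus of these modules in $\mu^{-1}(0)$. For $(S_i)\in\prod_iR_i$, put
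$$K=\bigoplus_{\varepsilon_i=-1}S_i,\qquad N=\bigoplus_{\varepsilon_i=1}S_i .$$
All non-zero submodules of $K$ have negative slope, and all non-zero quotients of $N$ have positive slope.

Take $\bv^1=\dim K$, $\bv^2=\dim N$, and $\bw$ with $\bw\ge\bv^1$ and $\bw\ge\bv^2$. Frame $K$ by a fixed surjection $i:\C^\bw\to K$ and $j=0$, and call the result $V^1$. Frame $N$ by $i=0$ and a fixed injection $j:N\to\C^\bw$, and call the result $V^2$. Both satisfy $\mu=0$. The representation $V^1$ has no non-zero unframed quotient, and its unframed subrepresentations lie in $K$. So it is stable, and dually $V^2$ is stable. The map $\xi$ that is $1$ at $\infty$ and $0$ elsewhere is a morphism $V^1\to V^2$.

We obtain a morphism $\prod_iR_i\to\fP$. The pullback of $\omega_{12}$ is $\sum_i\varepsilon_i\,\omega|_{R_i}$, which has rank $2\sum_ip(\alpha_i)$. The rank on the closure of the image is at least as large. Corollary \ref{cor:rank} gives $\dim\fP-d\ge\sum_ip(\alpha_i)$.

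Finally, $\fP$ is coisotropic, so it is Lagrangian exactly when $\dim\fP\le d$.
\end{proof}

\subsection{The positive chamber and examples}
In the setting of \cite{LT26}, the results take the following form.

\begin{cor}\label{cor:positive}
Let $\zeta>0$ and $\beta\ge0$, and let $N$ be unframed of dimension $\beta$.
\begin{enumerate}
\item $\fP$ is Lagrangian if and only if $V^2/V^1$ is nilpotent at each of its points.
\item Under the hypotheses of Proposition \ref{prop:onto}, the irreducible components of $\fP$ are in bijection with those of $\mu^{-1}(0)\subset E(N,N)$, and $\dim\fP=d+m_\zeta(\beta)$. In this range, $\fP$ is Lagrangian if and only if there is no positive imaginary root $\alpha\le\beta$.
\item $\fP$ is smooth for all $\bv^1$ and $\bw$ if and only if no edge joins two distinct vertices of the support of $\beta$, and $\beta_k\le1$ at every vertex with a loop.
\end{enumerate}
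\end{cor}

\begin{proof}
Since $\Ker\xi=0$, we take $K=0$. By linear independence of characters, all cycles of positive length have trace zero on $V^2/V^1$ exactly when all of its composition factors are of the form $S_k$. So (1) follows from Theorem \ref{thm:criterion}.

For (2), the bijection follows from Corollary \ref{cor:comp} and Proposition \ref{prop:onto}. By \eqref{eq:localdim}, we have $\dim\fP-d=\dim Z^\circ-n$ for all $\bv^1$ and $\bw$. This is largest when $Z^\circ=Z$, and it then equals $m_\zeta(\beta)$ by Theorem \ref{thm:dim}. The $\zeta$-positive roots are the positive roots, and any positive root $\alpha\le\beta$ can be completed to a decomposition of $\beta$ by coordinate vectors. This gives the last claim of (2).

For (3), Proposition \ref{prop:onto} applies to $\bv^1=0$ and $\bw=\beta$. By Corollary \ref{cor:comp}, $\fP$ is therefore always smooth if and only if the scheme $\mu^{-1}(0)$ is smooth. This scheme is cut out by quadratic forms, so it is smooth exactly when $\mu$ vanishes identically on $E(N,N)$. That is the stated condition.
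\end{proof}

\begin{example}
Let $\zeta>0$ and $\beta=\ell\be^k$, where there is no loop at $k$. Then $Z(0,N)$ is a reduced point. So $\fP$ is empty or a smooth irreducible Lagrangian, whatever loops $D$ has at other vertices. This recovers Theorem \ref{thm:LT}. If instead $\beta=\be^k$ and there are $g\geq1$ loops at $k$, then $Z(0,N)=\C^{2g}$. A non-empty $\fP$ is then smooth and irreducible of dimension $d+g$, in agreement with \cite{Zha23}, and it is not Lagrangian.
\end{example}

\begin{example}
Let $D$ be the affine $D_4$ graph, $\zeta>0$ and $\beta=(1,1,1,1,1)$. Every positive imaginary root has entry at least $2$ at the central vertex. Hence $\fP$ is always Lagrangian, although the support of $\beta$ is not of ADE type. The orbits in $E_\Omega(N)=\C^4$ are determined by which of the four arrows vanish. So $\fP$ has exactly $16$ components in the range of Proposition \ref{prop:onto}.
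\end{example}

\begin{example}\label{ex:chamber}
Let $D$ be the affine $A_1$ graph, with vertices $0$ and $1$, and let $\zeta=(2,-1)$. Then
$$\be^0=(\be^0+\be^1)+(-\be^1)$$
is a decomposition into $\zeta$-positive roots, and $\be^0+\be^1$ is imaginary. The proof of Theorem \ref{thm:dim} shows that $\dim\fP\ge d+1$ for $\bv^1=(0,1)$ and $\bv^2=\bw=(1,1)$. Thus the support of $\cH$ is not Lagrangian, although $D$ has no loops and the ranks differ by $\be^0$.
\end{example}

\begin{thebibliography}{GGS26}

\bibitem[BS21]{BS21} G.~Bellamy and T.~Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. (N.S.) 27 (2021).

\bibitem[Boz16]{Boz16} T.~Bozec, \emph{Quivers with loops and generalized crystals}, Compos. Math. 152 (2016); arXiv:1403.0846.

\bibitem[CB01]{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.

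\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GRS24]{GRS24} C.~Gangopadhyay, P.~Rasul and R.~Sebastian, \emph{Irreducibility of some nested Hilbert schemes}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem[GGS26]{GGS26} N.~Gonz\'alez, E.~Gorsky and J.~Simental, \emph{Smooth correspondences between quiver varieties}, arXiv:2601.22287.

\bibitem[HLT24]{HLT24} J.~Hu, S.-C.~Lau and J.~Tan, \emph{Mirror construction for Nakajima quiver varieties}, arXiv:2404.16172.

\bibitem[KLS06]{KLS06} D.~Kaledin, M.~Lehn and Ch.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006), 591--614.

\bibitem[Kin94]{Kin94} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) 45 (1994), 515--530.

\bibitem[LT26]{LT26} S.-C.~Lau and J.~Tan, \emph{Mirror construction of Hecke correspondence between Nakajima quiver varieties}, arXiv:2601.13555.

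\bibitem[Lus91]{Lus91} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[MN18]{MN18} K.~McGerty and T.~Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. 212 (2018), 161--187.

\bibitem[Nak98]{Nak98} H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998), 515--560.

\bibitem[Nak01]{Nak01} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001), 145--238.

\bibitem[Noo05]{Noo05} B.~Noohi, \emph{On weak maps between 2-groups}, arXiv:math/0506313.

\bibitem[SV17]{SV17} O.~Schiffmann and E.~Vasserot, \emph{On cohomological Hall algebras of quivers: generators}, arXiv:1705.07488.

\bibitem[Zha23]{Zha23} Y.~Zhao, \emph{Derived blow-ups and birational geometry of nested quiver varieties}, arXiv:2303.01063.

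\end{thebibliography}

\end{document}
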